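\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Bock}{Bock}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\isom}{\cong}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frattini-injectivity and Frattini-resistance]{Frattini-Injectivity and Frattini-Resistance of Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$, we construct finitely presented pro-$p$ groups which are Frattini-injective but not Frattini-resistant.
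This solves a problem of Snopce and Tanushevski on two properties shared by the maximal pro-$p$ Galois groups of fields containing the $p$th roots of unity.
In our groups, in fact, every closed subgroup is determined by its Frattini subgroup.
We deduce this from a cohomological criterion, which is verified by lifting 1-cocycles.
We also show that Frattini-injectivity is preserved by free pro-$p$ products.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime number, and let $G_F(p)$ be the maximal pro-$p$ Galois group of a field $F$ which contains the $p$th roots of unity, with $\operatorname{char}F\neq p$.
Much of what is known about such groups is expressed in terms of cohomology or of the cyclotomic character.
It is natural to ask how much of their structure can be read directly from the lattice of subgroups.

Two properties of this kind were introduced by Snopce and Tanushevski \cite{ST}.
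Write $\Frat(H)=H^p[H,H]$ for the Frattini subgroup of a pro-$p$ group $H$.
A pro-$p$ group $G$ is {\sl Frattini-injective} if
\[
\Frat(K)=\Frat(H)\quad\Longrightarrow\quad K=H
\]
for all finitely generated closed subgroups $H,K$ of $G$, and it is {\sl Frattini-resistant} if
\[
\Frat(K)\leq\Frat(H)\quad\Longrightarrow\quad K\leq H
\]
for all such $H,K$.
One adds the word {\sl strongly} when the implication holds for all closed subgroups.
Evidently, resistance implies injectivity.
The groups $G_F(p)$ are strongly Frattini-resistant, provided that $\sqrt{-1}\in F$ when $p=2$ \cite{ST}.

The weaker property already accounts for several theorems of Galois theory.
It is shown in \cite{ST} that a Frattini-injective group has a unique maximal abelian normal subgroup, and that a solvable or $p$-adic analytic Frattini-injective group is isomorphic to some $G_F(p)$ and is strongly Frattini-resistant.
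The stronger property was studied further for direct products \cite{ST2}, for right-angled Artin pro-$p$ groups \cite{SZ}, and for groups attached to directed graphs \cite{Q}.

For $p=2$ the two properties are known to differ: they are separated by the Demu\v skin groups with $q$-invariant $2$ and more than two generators \cite[Th.\ 6.6]{ST}.
For $p$ odd, however, all Demu\v skin groups are strongly Frattini-resistant.
Snopce and Tanushevski therefore asked whether, for $p$ odd, there is a Frattini-injective pro-$p$ group which is not Frattini-resistant \cite[Problem 2]{ST}.
To our knowledge this has remained open.

Here we show that such groups exist for every odd $p$, and in abundance.
Take {\sl arbitrary} elements $w_1,\ldots,w_r$ of the free pro-$p$ group on $x_1,\ldots,x_n$, and multiply each of them by the commutator of two new generators.
Our main result (Theorem \ref{thm:main}) is that the pro-$p$ group
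\[
G=\bigl\langle x_1,\ldots,x_n,y_1,z_1,\ldots,y_r,z_r\ \bigm|\ w_i[y_i,z_i]=1,\ i=1,\ldots,r\bigr\rangle
\]
is always strongly Frattini-injective.
On the other hand, $G$ can be Frattini-resistant only if $\langle x_1,\ldots,x_n\mid w_1=\cdots=w_r=1\rangle$ is (Proposition \ref{prop:not resistant}).
Thus every finite presentation of a nontrivial finite $p$-group gives a solution of the problem.
The simplest one is
\[
\langle x,y,z\mid x^p[y,z]=1\rangle,
\]
a group which was shown not to be of the form $G_F(p)$ by Kochloukova and Zalesskii \cite{KZ}; see also \cite[\S\S8--9]{EQ}.

The proof rests on a sufficient condition for Frattini-injectivity in terms of cup products and Bockstein elements (Theorem \ref{thm:criterion}).
We check it for all closed subgroups of $G$ by prescribing the values of 1-cocycles on generators, and lifting these cocycles to larger coefficient modules.
This way of using 1-cocycles is due to Labute \cite[Prop.\ 6]{L}, and was applied to maximal pro-$p$ Galois groups by Efrat and Quadrelli \cite{EQ}.
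That Kummer-type lifting properties imply Frattini-resistance was proved in \cite{ST}.

Along the way we show that, for $p$ odd, the classes of Frattini-injective and of strongly Frattini-injective groups are closed under free pro-$p$ products (Theorem \ref{thm:free products}).

\section{Frattini subgroups and 1-cocycles}
\label{sec:cocycles}

From now on $p$ is an odd prime.
Subgroups are closed, and homomorphisms and cochains are continuous.
We set $[g,h]=g\inv h\inv gh$.
For a pro-$p$ group $G$ we abbreviate $H^k(G)=H^k(G,\dbZ/p)$, and denote the Bockstein map by $\Bock\colon H^1(G)\to H^2(G)$.
A 1-cocycle with values in a $G$-module $M$ is a map $c\colon G\to M$ such that $c(gh)=c(g)+g\,c(h)$.

To $\psi\in H^1(G)$ we attach two $G$-modules:
\begin{itemize}
\item
$(\dbZ/p^2)_\psi$ is $\dbZ/p^2$, with $g\in G$ acting as multiplication by $1+p\psi(g)$;
\item
$\dbF_p[\eps]_\psi$ is $\dbF_p[\eps]/(\eps^2)$, with $g\in G$ acting as multiplication by $1+\eps\psi(g)$.
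\end{itemize}
Reduction modulo $p$, resp.\ $\eps$, makes each of them an extension of $\dbZ/p$ by $\dbZ/p$.

\begin{lem}
\label{lem:lifting}
Let $\varphi,\psi\in H^1(G)$.
\begin{enumerate}
\item[(a)]
$\varphi$ lifts to a 1-cocycle $G\to(\dbZ/p^2)_\psi$ if and only if $\Bock(\varphi)+\psi\cup\varphi=0$.
\item[(b)]
$\varphi$ lifts to a 1-cocycle $G\to\dbF_p[\eps]_\psi$ if and only if $\psi\cup\varphi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift $\varphi$ to a cochain $\tilde\varphi\colon G\to(\dbZ/p^2)_\psi$.
Its coboundary is
\[
(g,h)\mapsto\bigl(\tilde\varphi(g)+\tilde\varphi(h)-\tilde\varphi(gh)\bigr)+p\,\psi(g)\varphi(h).
\]
Hence the connecting homomorphism sends $\varphi$ to $\Bock(\varphi)+\psi\cup\varphi$, which gives (a).
For (b), view $\varphi$ itself as a cochain into $\dbF_p[\eps]_\psi$.
Its coboundary is $(g,h)\mapsto\eps\,\psi(g)\varphi(h)$.
\end{proof}

Part (a) of the next proposition is a variant of the implication from \cite{ST} mentioned in the Introduction.

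\begin{prop}
\label{prop:two subgroups}
Let $H,K$ be subgroups of a pro-$p$ group $J$ such that $\Frat(K)\leq\Frat(H)$.
Let $\chi\in H^1(J)$ satisfy $\chi|_H=0$.
\begin{enumerate}
\item[(a)]
If $\Bock(\chi)\in\chi\cup H^1(J)$, then $\chi|_K=0$.
\item[(b)]
If $\varphi\in H^1(J)$ and $\chi\cup\varphi=0$, then $\chi|_K$ and $\varphi|_K$ are linearly dependent.
\end{enumerate}
\end{prop}
\begin{proof}
(a) \quad
Write $\Bock(\chi)=\chi\cup\psi=-\psi\cup\chi$.
By Lemma \ref{lem:lifting}(a), $\chi$ lifts to a 1-cocycle $c\colon J\to(\dbZ/p^2)_\psi$.
On $H$ it takes values in the trivial module $p\dbZ/p^2\dbZ$.
So $c|_H$ is a homomorphism into a group of order $p$, and $c$ vanishes on $\Frat(H)$.
For $g\in K$ we have $g^p\in\Frat(H)$.
As $p$ is odd, we obtain in $\dbZ/p^2$ that
\[
0=c(g^p)=\sum_{j=0}^{p-1}\bigl(1+jp\,\psi(g)\bigr)c(g)=p\,c(g).
\]
This means that $\chi(g)=0$.

\medskip

(b) \quad
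By Lemma \ref{lem:lifting}(b), $\varphi$ lifts to a 1-cocycle $c\colon J\to\dbF_p[\eps]_\chi$.
This module has exponent $p$, and $H$ acts on it trivially.
Hence $c$ vanishes on $\Frat(H)$, and so on $\Frat(K)$.
For $g,h\in K$ we have $gh=hg[g,h]$ and $c([g,h])=0$.
Therefore
\[
0=c(gh)-c(hg)=\eps\bigl(\chi(g)\varphi(h)-\chi(h)\varphi(g)\bigr),
\]
which is the required linear dependence.
\end{proof}

For a pro-$p$ group $J$ and $\chi\in H^1(J)$ let
\[
A_J(\chi)=\bigl\{\varphi\in H^1(J)\ \bigm|\ \Bock(\varphi)=0,\ \chi\cup\varphi=0\bigr\}.
\]
When two Frattini subgroups are equal, Proposition \ref{prop:two subgroups} can be applied in both directions.
This leads to our criterion.

\begin{thm}
\label{thm:criterion}
Let $G$ be a pro-$p$ group.
Suppose that for every subgroup $J$ of $G$ and every $\chi\in H^1(J)$ at least one of the following holds:
\begin{enumerate}
\item[(i)]
$\Bock(\chi)\in\chi\cup H^1(J)$;
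\item[(ii)]
$\dim A_J(\chi)\geq2$.
\end{enumerate}
Then $G$ is strongly Frattini-injective.
\end{thm}
\begin{proof}
Suppose that $H\neq K$ are subgroups of $G$ with $\Frat(H)=\Frat(K)$, and set $J=\langle H,K\rangle$.
By symmetry we may assume that $H\neq J$.
Then $H$ lies in a maximal subgroup of $J$, so there is $0\neq\chi\in H^1(J)$ with $\chi|_H=0$.
Since $H$ and $K$ generate $J$, we have $\chi|_K\neq0$.
By Proposition \ref{prop:two subgroups}(a), condition (i) fails.
Hence (ii) holds.

By Proposition \ref{prop:two subgroups}(b), restriction to $K$ maps $A_J(\chi)$ into the line spanned by $\chi|_K$.
So there is $0\neq\varphi\in A_J(\chi)$ with $\varphi|_K=0$.
As $\Bock(\varphi)=0$, we may apply Proposition \ref{prop:two subgroups}(a) to $\varphi$, with $H$ and $K$ interchanged.
It gives $\varphi|_H=0$.
Thus $\varphi=0$, a contradiction.
\end{proof}

\section{Free products}
\label{sec:free products}

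We begin with a necessary condition for Frattini-injectivity, of the same shape as the one in Theorem \ref{thm:criterion}.

\begin{lem}
\label{lem:maximal}
Let $J$ be a pro-$p$ group, let $0\neq\chi\in H^1(J)$, and set $L=\Ker(\chi)$.
Assume that $\Frat(L)\neq\Frat(J)$.
Then $\Bock(\chi)\in\chi\cup H^1(J)$, or $\chi\cup\varphi=0$ for some $\varphi\in H^1(J)\setminus\dbF_p\chi$.
\end{lem}
\begin{proof}
Since $J$ is a pro-$p$ group, there is a nonzero $J$-invariant homomorphism $\eta\colon\Frat(J)\to\dbZ/p$ which vanishes on $\Frat(L)$.
Set $\bar J=J/\Frat(J)$ and $\bar L=L/\Frat(J)$, and let $\xi\in H^2(\bar J)$ be the transgression of $\eta$.
The restriction map $H^1(J)\to H^1(\Frat(J))$ is zero.
Hence the five term sequence \cite[Prop.\ 1.6.7]{NSW} shows that $\xi\neq0$, and that $\xi$ inflates to $0$ in $H^2(J)$.

As $L/\Frat(L)$ is elementary abelian, $\eta$ extends to a homomorphism on $L$.
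Therefore $\xi|_{\bar L}=0$.
Now $\bar J\isom\bar L\times\dbZ/p$, so the K\"unneth formula gives
\[
\xi=\lambda\Bock(\chi)+\chi\cup\varphi
\]
with $\lambda\in\dbF_p$ and $\varphi\in H^1(\bar J)=H^1(J)$.
If $\lambda\neq0$, then inflation to $J$ gives the first alternative.
If $\lambda=0$, then $\varphi\notin\dbF_p\chi$ because $\xi\neq0$, and we get the second one.
\end{proof}

We shall use the Kurosh theorem for open subgroups \cite[Th.\ 4.2.1]{NSW}:
an open subgroup $V$ of a free pro-$p$ product $U_1*_p\cdots*_pU_m$ is the free pro-$p$ product of a finitely generated free pro-$p$ group and finitely many groups of the form $V\cap uU_lu\inv$.
Moreover, restriction embeds $H^2(V)$ in the direct sum of the groups $H^2$ of the factors \cite[Th.\ 4.1.4]{NSW}.

\begin{thm}
\label{thm:free products}
If the pro-$p$ groups $G_1$ and $G_2$ are Frattini-injective (resp., strongly Frattini-injective), then so is $G_1*_pG_2$.
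\end{thm}
\begin{proof}
Suppose that $H\neq K$ are finitely generated (resp., arbitrary) subgroups of $G_1*_pG_2$ with the same Frattini subgroup, and set $J=\langle H,K\rangle$.
As in the proof of Theorem \ref{thm:criterion}, we may assume that there is $\chi\in H^1(J)$ with $\chi|_H=0$ and $\chi|_K\neq0$.

Extend $\chi$ to an open subgroup $U\geq J$.
Write $U=U_1*_p\cdots*_pU_m$, where each $U_i$ is isomorphic to $\dbZ_p$ or to a subgroup of $G_1$ or $G_2$.
Let $\pi_i\colon U\to U_i$ be the projection, and set $J_i=\pi_i(J)$.
The groups $\pi_i(H)$ and $\pi_i(K)$ have the same Frattini subgroup, so by assumption
\begin{equation}
\label{eq:same image}
\pi_i(H)=\pi_i(K)=J_i.
\end{equation}
Let $\pi_i^*\colon H^*(J_i)\to H^*(J)$ be the induced map.
Then $\chi=\sum_i\pi_i^*\chi_i$ for some $\chi_i\in H^1(J_i)$.

We claim that for $i\neq j$,
\begin{equation}
\label{eq:cross}
\pi_i^*H^1(J_i)\cup\pi_j^*H^1(J_j)=0.
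\end{equation}
Indeed, given $\alpha\in H^1(J_i)$ and $\alpha'\in H^1(J_j)$, extend them to open subgroups $V_i\leq U_i$ and $V_j\leq U_j$.
Then $\pi_i^*\alpha\cup\pi_j^*\alpha'$ is defined on the open subgroup $V=\pi_i\inv(V_i)\cap\pi_j\inv(V_j)$ of $U$, which contains $J$.
Every group $V\cap uU_lu\inv$ is killed by $\pi_i$ or by $\pi_j$.
Hence this cup product is zero already in $H^2(V)$.

Now fix $i$ with $\chi_i\neq0$, and let $\varphi\in H^1(J_i)$ satisfy $\chi_i\cup\varphi=0$.
Since also $\chi_i\cup\chi_i=0$, it follows from (\ref{eq:cross}) that
$\chi\cup\pi_i^*\varphi=\chi\cup\pi_i^*\chi_i=0$.
By Proposition \ref{prop:two subgroups}(b), the restrictions of $\pi_i^*\varphi$ and $\pi_i^*\chi_i$ to $K$ are both multiples of $\chi|_K$.
By (\ref{eq:same image}), this forces $\varphi\in\dbF_p\chi_i$.
On the other hand, the assumption on $G_1,G_2$ gives $\Frat(\Ker(\chi_i))\neq\Frat(J_i)$; note that $J_i$ and $\Ker(\chi_i)$ are finitely generated when $H$ is.
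Lemma \ref{lem:maximal} therefore yields $\psi_i\in H^1(J_i)$ with $\Bock(\chi_i)=\chi_i\cup\psi_i$.

When $\chi_i=0$ we set $\psi_i=0$.
Using (\ref{eq:cross}) once more, we find that
\[
\Bock(\chi)=\sum_i\pi_i^*(\chi_i\cup\psi_i)=\chi\cup\sum_i\pi_i^*\psi_i.
\]
By Proposition \ref{prop:two subgroups}(a), $\chi|_K=0$, a contradiction.
\end{proof}

\begin{rem}
\label{rem:limits}
Both classes are also closed under inverse limits.
Indeed, homomorphisms of pro-$p$ groups commute with taking Frattini subgroups, and a subgroup of an inverse limit is determined by its images.
\end{rem}

\section{Presentations with handles}
\label{sec:handles}

Let $S$ be the free pro-$p$ group on $x_1,\ldots,x_n$, and let $w_1,\ldots,w_r\in S$.
Let $E$ be the free pro-$p$ group on $x_1,\ldots,x_n,y_1,z_1,\ldots,y_r,z_r$.
In this section and the next one we study the group
\begin{equation}
\label{eq:G}
G=E/R,
\end{equation}
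where $R$ is the normal subgroup of $E$ generated by the elements
\[
\rho_i=w_i[y_i,z_i],\qquad i=1,\ldots,r.
\]
We write $F_i$ for the subgroup of $G$ generated by the images of $y_i$ and $z_i$.

Let $M$ be a finite $F_i$-module of $p$-power order, and define
\[
\partial_i\colon M^2\to M,\qquad \partial_i(u,v)=(y_i-1)v-(z_i-1)u.
\]
The image of $\partial_i$ is $I_iM=\sum_{g\in F_i}(g-1)M$.
Its cokernel is thus the group $M_{F_i}$ of coinvariants.

\begin{lem}
\label{lem:handle cocycles}
Let $M$ be a finite $G$-module of $p$-power order.
\begin{enumerate}
\item[(a)]
If $\partial_i(u,v)=0$, then there is a unique 1-cocycle $G\to M$ which maps $y_i$ to $u$, $z_i$ to $v$, and all other generators to $0$.
\item[(b)]
There is a quotient $Q(M)$ of $\bigoplus_{i=1}^rM_{F_i}$ and an embedding $H^2(G,M)\hookrightarrow Q(M)$, both functorial in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $M\rtimes E$ is a pro-$p$ group and $E$ is free, every map from the basis of $E$ to $M$ extends uniquely to a 1-cocycle on $E$.
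Given any $u,v\in M$, let $c\colon E\to M$ be the 1-cocycle with the values listed in (a).
Then $c$ vanishes on $S$, and $c(\rho_j)=0$ for $j\neq i$.
From $y_iz_i=z_iy_i[y_i,z_i]$ we get
\[
z_iy_i\,c([y_i,z_i])=c(y_iz_i)-c(z_iy_i)=\partial_i(u,v).
\]
As $w_i$ acts on $M$ like $[y_i,z_i]\inv$, it follows that
\begin{equation}
\label{eq:value on relation}
c(\rho_i)=w_i\,c([y_i,z_i])=(y_iz_i)\inv\partial_i(u,v).
\end{equation}

\medskip

(a) \quad
The restriction of $c$ to $R$ is an $E$-equivariant homomorphism.
By (\ref{eq:value on relation}) it vanishes on all the $\rho_j$, so it is zero.
Hence $c$ factors through $G$.

\medskip

(b) \quad
As $H^2(E,M)=0$, the five term sequence identifies $H^2(G,M)$ with the cokernel of $H^1(E,M)\to H^1(R,M)^G$.
Evaluation at $\rho_1,\ldots,\rho_r$ embeds $H^1(R,M)^G$ in $M^r$.
So $H^2(G,M)$ embeds in the quotient $Q(M)$ of $M^r$ by the subgroup of all $(c(\rho_1),\ldots,c(\rho_r))$, where $c$ runs over all 1-cocycles $E\to M$.
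By (\ref{eq:value on relation}), this subgroup contains $\bigoplus_iI_iM$.
\end{proof}

We apply this to induced modules.
For an open subgroup $U$ of $G$ and a finite $U$-module $N$ let
\[
\Ind_U(N)=\bigl\{f\colon G\to N\ \bigm|\ f(gu)=u\inv f(g)\hbox{ for }g\in G,\ u\in U\bigr\},
\]
with the action $(gf)(g')=f(g\inv g')$.
Shapiro's lemma gives isomorphisms $H^k(G,\Ind_U(N))\isom H^k(U,N)$, functorial in $N$.
In particular, $M_U=\Ind_U(\dbZ/p)$ is the module of all functions $G/U\to\dbZ/p$, and we identify $H^k(G,M_U)$ with $H^k(U)$.
For open subgroups $V\leq U$, the pullback of functions $M_U\to M_V$ induces the restriction map $H^k(U)\to H^k(V)$ \cite[Ch.\ I, \S6]{NSW}.

\begin{defin}
A {\sl handle} of the open subgroup $U$ is a pair $h=(i,O)$, where $1\leq i\leq r$ and $O$ is an $F_i$-orbit in $G/U$.
\end{defin}

For such a handle, let $M_h$ be the $F_i$-submodule of $M_U$ consisting of the functions supported on $O$.
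Summation over $O$ identifies $(M_h)_{F_i}$ with $\dbZ/p$.
Hence $\bigoplus_i(M_U)_{F_i}$ has a basis $(e_h)$ indexed by the handles of $U$, where $e_h$ is the class in $(M_U)_{F_i}$ of the characteristic function of any point of $O$.
Further set
\[
\begin{split}
Z_h&=\Ker(\partial_i\colon M_h^2\to M_h),\\
B_h&=Z_h\cap\bigl\{((y_i-1)f,(z_i-1)f)\ \bigm|\ f\in M_h\bigr\}.
\end{split}
\]
Lemma \ref{lem:handle cocycles}(a) attaches to every element of $Z_h$ a 1-cocycle $G\to M_U$.
Passing to its class we obtain a linear map
\[
\gamma_h\colon Z_h\to H^1(G,M_U)=H^1(U).
\]

\begin{prop}
\label{prop:one handle}
Let $h=(i,O)$ be a handle of $U$, and let $\chi\in H^1(U)$.
\begin{enumerate}
\item[(a)]
$\dim Z_h/B_h\geq2$.
\item[(b)]
$\Bock(\gamma_h(Z_h))=0$.
\item[(c)]
There is a subspace $Z_h'$ of $Z_h$ of codimension at most $1$ such that $\chi\cup\gamma_h(Z'_h)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
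(a) \quad
Let $m=|O|$.
The cokernel of $\partial_i\colon M_h^2\to M_h$ is one-dimensional, so $\dim Z_h=2m-(m-1)=m+1$.
The characteristic function of $O$ is fixed by $y_i$ and $z_i$, so $\dim B_h\leq m-1$.

\medskip

(b), (c) \quad
Let $N$ be either the trivial $U$-module $\dbZ/p^2$ or the $U$-module $\dbF_p[\eps]_\chi$.
Let $\tilde M_h$ be the $F_i$-submodule of $\Ind_U(N)$ consisting of the functions supported on the union of the cosets in $O$.
There is an exact sequence of $F_i$-modules
\[
0\to M_h\to\tilde M_h\to M_h\to0.
\]
The snake lemma for the maps $\partial_i$ turns it into an exact sequence
\[
\Ker(\partial_i\colon\tilde M_h^2\to\tilde M_h)\longrightarrow Z_h\xrightarrow{\ \delta\ }(M_h)_{F_i}\longrightarrow(\tilde M_h)_{F_i}.
\]
Thus every $\zeta\in\Ker(\delta)$ lifts to an element of $\Ind_U(N)^2$ which is killed by $\partial_i$.
By Lemma \ref{lem:handle cocycles}(a), $\gamma_h(\zeta)$ then lifts to $H^1(G,\Ind_U(N))=H^1(U,N)$.

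For $N=\dbZ/p^2$, the last map in the above sequence is the inclusion $\dbZ/p\to\dbZ/p^2$.
Hence $\delta=0$, and (b) follows.

For $N=\dbF_p[\eps]_\chi$ we take $Z'_h=\Ker(\delta)$.
As $(M_h)_{F_i}\isom\dbZ/p$, it has codimension at most $1$.
Now (c) follows from Lemma \ref{lem:lifting}(b).
\end{proof}

\section{The cohomology of closed subgroups}
\label{sec:closed}

Let $G$ be as in (\ref{eq:G}), and fix a subgroup $J$ of $G$, not necessarily finitely generated.
Then $H^k(J)=\varinjlim H^k(U)$, where $U$ runs over the open subgroups of $G$ containing $J$ \cite[Prop.\ 1.5.1]{NSW}.
We single out the handles which matter in this limit.

\begin{defin}
Let $U\geq J$ be open.
A handle $(i,O)$ of $U$ is {\sl persistent} if for every open subgroup $V$ with $J\leq V\leq U$, the projection $G/V\to G/U$ maps some $F_i$-orbit bijectively onto $O$.
We write $k(U)$ for the number of persistent handles of $U$.
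\end{defin}

These handles bound $H^2(J)$ from above and $H^1(J)$ from below.

\begin{lem}
\label{lem:upper bound}
Let $U_0\geq J$ be open, and suppose that $k(U)\leq k$ for every open subgroup $U$ with $J\leq U\leq U_0$.
Then $\dim H^2(J)\leq k$.
\end{lem}
\begin{proof}
Let $J\leq V\leq U\leq U_0$ with $V,U$ open, and let $(i,O)$ be a handle of $U$.
If $O'$ is an $F_i$-orbit in $G/V$ lying over $O$, then all fibers of $O'\to O$ have $|O'|/|O|$ elements, and this number is a power of $p$.
The map $(M_U)_{F_i}\to(M_V)_{F_i}$ therefore sends
\[
e_{(i,O)}\longmapsto\sum_{O'\text{ over }O}\frac{|O'|}{|O|}\,e_{(i,O')}.
\]
If $(i,O)$ is not persistent, then for a suitable $V$ all these coefficients are divisible by $p$, so the image is zero.

Consequently, the image of $Q(M_U)$ in $\varinjlim_V Q(M_V)$ is spanned by $k(U)\leq k$ elements.
The limit is the directed union of these images, so its dimension is at most $k$.
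By Lemma \ref{lem:handle cocycles}(b), $H^2(J)$ embeds in it.
\end{proof}

\begin{lem}
\label{lem:lower bound}
Let $U\geq J$ be open, and let $\chi\in H^1(U)$.
Then:
\begin{enumerate}
\item[(a)]
$\dim\Ker\bigl(\Bock\colon H^1(J)\to H^2(J)\bigr)\geq2k(U)$;
\item[(b)]
$\dim A_J(\chi|_J)\geq k(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
In the following sums $h$ runs over the persistent handles of $U$.
Consider the linear map
\[
\gamma\colon\bigoplus_hZ_h\to H^1(J),\qquad (\zeta_h)_h\mapsto\sum_h\gamma_h(\zeta_h)|_J.
\]
We claim that $\Ker(\gamma)\subseteq\bigoplus_hB_h$.

Let $(\zeta_h)_h\in\Ker(\gamma)$, and let $c\colon G\to M_U$ be the sum of the 1-cocycles attached to the $\zeta_h$.
The class of $c$ vanishes in $H^1(V)$ for some open $V$ with $J\leq V\leq U$.
So there is $f\in M_V$ such that, for every $g\in G$, the pullback of $c(g)$ to $G/V$ is $(g-1)f$.
Fix a persistent handle $h=(i,O)$.
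Any other handle either has a different index $i$, or has an orbit disjoint from $O$.
Hence $\zeta_h=(c(y_i)|_O,c(z_i)|_O)$.
Choose an $F_i$-orbit $O'\subseteq G/V$ which maps bijectively onto $O$, and transport $f|_{O'}$ to a function $f_h\in M_h$.
The bijection is $F_i$-equivariant, so
\[
\zeta_h=((y_i-1)f_h,(z_i-1)f_h)\in B_h.
\]
This proves the claim.

By Proposition \ref{prop:one handle}(a), the image of $\gamma$ therefore has dimension at least $2k(U)$.
By Proposition \ref{prop:one handle}(b), it is killed by $\Bock$, whence (a).
By Proposition \ref{prop:one handle}(c), $\gamma$ maps the subspace $\bigoplus_hZ_h'$, of codimension at most $k(U)$, into $A_J(\chi|_J)$.
This gives (b).
\end{proof}

We can now prove our main theorem.

\begin{thm}
\label{thm:main}
Let $p$ be odd, and let $w_1,\ldots,w_r$ be any elements of the free pro-$p$ group on $x_1,\ldots,x_n$.
Then the pro-$p$ group
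\[
G=\bigl\langle x_1,\ldots,x_n,y_1,z_1,\ldots,y_r,z_r\ \bigm|\ w_i[y_i,z_i]=1,\ i=1,\ldots,r\bigr\rangle
\]
is strongly Frattini-injective.
\end{thm}
\begin{proof}
Let $J$ be a subgroup of $G$ and let $\chi\in H^1(J)$.
We verify condition (i) or (ii) of Theorem \ref{thm:criterion}.
Extend $\chi$ to an open subgroup $U_0\geq J$.
Let $k$ be the supremum of $k(U)$ over all open subgroups $U$ with $J\leq U\leq U_0$.

If $k=0$, then $H^2(J)=0$, by Lemma \ref{lem:upper bound}.
Hence (i) holds.

If $k\geq2$, then (ii) holds, by Lemma \ref{lem:lower bound}(b).

Finally, let $k=1$.
Then $\dim H^2(J)\leq1$, by Lemma \ref{lem:upper bound}.
If $\chi\cup H^1(J)\neq0$, then $\chi\cup H^1(J)=H^2(J)$, and (i) holds.
Otherwise $A_J(\chi)$ is the whole kernel of $\Bock$ on $H^1(J)$, and (ii) holds by Lemma \ref{lem:lower bound}(a).
\end{proof}

\section{Groups which are not Frattini-resistant}
\label{sec:examples}

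We keep the notation of \S\ref{sec:handles}.
Let $R_0$ be the normal subgroup of $S$ generated by $w_1,\ldots,w_r$, and set $\Gamma=S/R_0$.
Sending all the $y_i$ and $z_i$ to $1$ defines an epimorphism $\pi\colon G\to\Gamma$.
By Theorem \ref{thm:main}, a failure of Frattini-injectivity in $\Gamma$ never passes to $G$.
For Frattini-resistance the opposite is true.

\begin{prop}
\label{prop:not resistant}
If $\Gamma$ is not Frattini-resistant, then neither is $G$.
\end{prop}
\begin{proof}
By assumption, there are a subgroup $\bar H$ of $\Gamma$ and an element $\bar s\in\Gamma\setminus\bar H$ such that $\bar s^p\in\Frat(\bar H)$.
Replacing $\bar H$ by an open subgroup which contains it and does not contain $\bar s$, we may assume that $\bar H$ is open.
Then $H=\pi\inv(\bar H)$ is open in $G$, and therefore finitely generated.

Let $T$ be the preimage of $\bar H$ in $S$, and let $s\in S$ be a preimage of $\bar s$.
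Then $s^p\in\Frat(T)R_0$.
The natural map $\iota\colon S\to G$ sends $T$ into $H$.
Furthermore, $N=\Ker(\pi)$ is a normal subgroup of $G$ contained in $H$, and $\iota(w_i)=[y_i,z_i]\inv\in[N,N]$.
Hence $\iota(R_0)\leq[N,N]\leq\Frat(H)$.
It follows that $\iota(s)^p\in\Frat(H)$.
Thus $K=\langle\iota(s)\rangle$ satisfies $\Frat(K)\leq\Frat(H)$.
But $K\not\leq H$, since $\pi(\iota(s))=\bar s\notin\bar H$.
\end{proof}

A group with an element $g$ of order $p$ is not Frattini-resistant, as $\Frat(\langle g\rangle)=\Frat(\{1\})$.
So we may take for $\Gamma$ any nontrivial finite $p$-group.
Together with Theorem \ref{thm:main}, this solves \cite[Problem 2]{ST}:

\begin{thm}
\label{thm:problem}
For every odd prime $p$ there is a finitely presented pro-$p$ group which is strongly Frattini-injective but not Frattini-resistant.
\end{thm}

\begin{exam}
\label{exam:one relator}
Let $d\geq3$ be odd, let $q>1$ be a power of $p$, and let
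\[
G=\bigl\langle x_1,\ldots,x_d\ \bigm|\ x_1^q[x_2,x_3]\cdots[x_{d-1},x_d]=1\bigr\rangle.
\]
Theorem \ref{thm:main}, with $y_1=x_{d-1}$ and $z_1=x_d$, shows that $G$ is strongly Frattini-injective.
Set $H=\langle x_2,\ldots,x_d\rangle$ and $K=\langle x_1^{q/p}\rangle$.
The defining relation gives
\[
\Frat(K)=\langle x_1^q\rangle\leq[H,H]\leq\Frat(H).
\]
The homomorphism $G\to\dbZ/q$ which maps $x_1$ to $1$ and the other generators to $0$ is trivial on $H$ but not on $K$.
Hence $G$ is not Frattini-resistant.
\end{exam}

The next corollary shows that strong Frattini-injectivity places no restriction on the torsion of the abelianization.

\begin{cor}
For every finitely presented pro-$p$ group $\Gamma$ there are a finitely presented strongly Frattini-injective pro-$p$ group $G$ and an epimorphism $G\to\Gamma$ such that:
\begin{enumerate}
\item[(a)]
$G^{\rm ab}\isom\Gamma^{\rm ab}\times\dbZ_p^{2r}$, where $r=\dim H^2(\Gamma)$;
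\item[(b)]
the inflation map $H^2(\Gamma)\to H^2(G)$ is an isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Choose a minimal presentation of $\Gamma$, with relations $w_1,\ldots,w_r\in\Frat(S)$, and let $G$ be as in Theorem \ref{thm:main}.
Then (a) is read off the presentation.

For (b), note that all the $\rho_i$ lie in $\Frat(E)$.
As in the proof of Lemma \ref{lem:handle cocycles}(b), evaluation at $\rho_1,\ldots,\rho_r$ therefore embeds $H^2(G)$ in $(\dbZ/p)^r$.
The projection $E\to S$ maps $\rho_i$ to $w_i$.
So the composition of this embedding with the inflation is the map $H^2(\Gamma)\to(\dbZ/p)^r$ given by evaluation at $w_1,\ldots,w_r$.
The latter map is injective, hence bijective, and (b) follows.
\end{proof}

\begin{exam}
If finite generation is not required, then Frattini-resistance may fail in every open subgroup.
Let $G_1,G_2,\ldots$ be copies of the group of Example \ref{exam:one relator}, and let
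\[
G=\varprojlim_m\,(G_1*_p\cdots*_pG_m),
\]
where each transition map kills the last factor.
By Theorem \ref{thm:free products} and Remark \ref{rem:limits}, $G$ is strongly Frattini-injective.
Every open subgroup of $G$ contains $G_m$ for all large $m$, and so is not Frattini-resistant.
\end{exam}

\end{document}
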